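\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The sign of the BCOV exponent for Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eriksson, Freixas i Montplet and Mourougane conjectured that the leading exponent of the BCOV invariant is nonnegative for maximally unipotent degenerations of Calabi-Yau threefolds, and asked for its sign in general.
We prove that it is nonnegative, whatever the monodromy, if a minimal model has log canonical hyperplane sections outside its triple locus.
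This covers all toric degenerations with smooth general fiber, and all limits with compound Du Val or toric singularities, isolated or not.
We also show that the underlying local inequality fails without the hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By a Calabi-Yau threefold we mean a smooth projective threefold with trivial canonical bundle and $H^1(\mathcal O)=0$.
Its BCOV invariant $\tau_{\rm BCOV}$ is a positive number, which Fang-Lu-Yoshikawa \cite{FLY} built from holomorphic analytic torsions following \cite{BCOV}.
Let $f\colon X\to\varDelta$ be a \emph{degeneration}, that is, the restriction to a small disc of a projective morphism onto an algebraic curve, whose fibers $X_t$, $t\neq0$, are Calabi-Yau threefolds.
By Yoshikawa \cite{Y1}, there is $\kappa_f\in{\bf Q}$ with
$$
\log\tau_{\rm BCOV}(X_t)=\kappa_f\log|t|^2+O(\log\log|t|^{-1})\qquad(t\to0).
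$$
We call $\kappa_f$ the \emph{BCOV exponent}.

When the monodromy is maximally unipotent, mirror symmetry predicts that $12\kappa_f$ is the degree of $c_2$ of the mirror with respect to an ample class, and this degree is nonnegative.
Accordingly, Eriksson-Freixas i Montplet-Mourougane conjectured that $\kappa_f\geq0$ in this case \cite[Conjecture A]{EFM}.
They also asked for the sign of $\kappa_f$ for arbitrary monodromy.

The results known to us concern particular families or smooth total spaces.
Nodal degenerations and the mirror quintic are treated in \cite{FLY}, and Borcea-Voisin threefolds in \cite{Y2}.
For a semistable model with trivial canonical bundle, $\kappa_f$ is computed in \cite[Theorem B]{EFM}.
Recently, Eriksson-Freixas i Montplet \cite{EF} proved $\kappa_f>0$ when $X$ is smooth and $X_0$ has certain isolated terminal singularities, such as those of Brieskorn-Pham type.
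The formulas for general $f$ contain terms of both signs.

After a base change of some degree $d$, every degeneration has a \emph{minimal model} $\X$ \cite{Fu}.
This means that $\X$ is projective over the disc and ${\bf Q}$-factorial, its central fiber $X_0$ is reduced, $(\X,X_0)$ is dlt and $K_\X\sim0$.
Both $\X$ and the components of $X_0$ may be singular along curves.
For $x\in X_0$, consider the following condition.
\begin{itemize}
\item[(L)] There is a germ of an effective Cartier divisor $\mathcal H\ni x$ such that $(\X,X_0+\mathcal H)$ is log canonical at $x$.
\end{itemize}
At a singular point of $X_0$ lying on only one component, (L) says that the general hyperplane section through $x$ is a Du Val, simple elliptic or cusp singularity.
It holds, for any smoothing $\X$, at compound Du Val points, at Gorenstein toric singularities and at anticanonical cones over Du Val del Pezzo surfaces.

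For a double surface $D$ of $X_0$, let $D^\circ$ be the complement of its triple curves, and let $e_{\rm orb}(D^\circ)$ be its orbifold Euler number.

\begin{theorem}\label{thm:main}
Assume that a minimal model of $f$ satisfies {\rm (L)} at every point lying on at most two components of $X_0$. Then
$$
12d\,\kappa_f\ \geq\ \sum_{D}e_{\rm orb}(D^\circ)\ \geq\ 0 .
$$
\end{theorem}

To apply the theorem one need not construct a minimal model.

\begin{corollary}\label{cor:main}
Assume that $f$ has a normal projective model $\X'$ with $K_{\X'}\sim0$ and reduced central fiber $X_0'$, such that at each point of $X'_0$ the pair $(\X',X_0')$ is toroidal or satisfies {\rm (L)}. Then $\kappa_f\geq0$.
In particular, Conjecture A of \cite{EFM} holds for all toric degenerations in the sense of Gross-Siebert \cite{GS} with smooth general fiber, simple or not.
\end{corollary}

Yoshikawa \cite{Y1} showed, for irreducible central fibers, that $\kappa_f$ depends only on a neighborhood of the critical locus.
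We use a pointwise form of this locality: $12d\,\kappa_f$ is the Euler integral of a constructible function $k$ on $X_0$, the \emph{local exponent}.
Most of the paper is devoted to the following statement.

\begin{theorem}\label{thm:local}
For any algebraic one-parameter smoothing of a Gorenstein canonical threefold singularity $(X_0,x)$ satisfying {\rm (L)}, one has $k(x)\geq0$.
\end{theorem}

We do not prove Conjecture A of \cite{EFM} in full: it remains open when (L) fails.
Theorem~\ref{thm:local} is false in that case (Example~\ref{ex}), so the general case requires comparing the contributions of different points.

To prove Theorem~\ref{thm:local}, we take a general linear function $h$ at $x$.
The critical values of $h|_{X_t}$ form nested clusters as $t\to0$, and we express $k(x)$ through the monodromies around these clusters and the periods of the vanishing cycles.
The formula has the same shape as the $G$-function of Dubrovin-Zhang \cite{DZ}, which Hertling \cite{He} applied to the spectrum of a singularity.
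A single cluster can contribute negatively.
We bound its deficit by an inequality in Kac-Moody Weyl groups, and show that the deficits are made up by the periods and, for cusps, by a telescoping sum.

Section~\ref{s1} introduces the local exponent, and Section~\ref{s2} contains the inequalities for Weyl groups.
The formula for $k(x)$ is proved in Section~\ref{s3}, Theorem~\ref{thm:local} in Section~\ref{s4}, and the global results in Section~\ref{s5}.
Standard facts on dlt pairs and inversion of adjunction are taken from \cite{Ko}.

\section{The local exponent}\label{s1}

\subsection{Definition}
Let $\X$ be a normal variety, flat over a smooth curve with local parameter $t$ and smooth over $t\neq0$.
Let $\Omega$ be a relative top form without zeros or poles over $t\neq0$.
If $X_0$ is Gorenstein, $\Omega$ is a local generator of the relative dualizing sheaf unless we say otherwise.

Let $\pi\colon\Y\to\X$ be a log resolution with boundary $\sum E_i\supset\pi^{-1}(X_0)$.
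Set $m_i=\ord_{E_i}t$ and $a_i=1+\ord_{E_i}(\Omega\wedge dt/t)$.
Write $E_I=\bigcap_{i\in I}E_i$, and $E_I^\circ$ for the open stratum.
For a constructible set $A\subset X_0$, the topological zeta function of Denef-Loeser \cite{DL} is
$$
Z_A(s)=\sum_I\chi(E_I^\circ\cap\pi^{-1}A)\prod_{i\in I}\frac1{a_i+m_is}.
$$
It is independent of $\pi$, for instance by weak factorization.
(For the relation of BCOV invariants with motivic integration, see \cite{FZ}.)
If $\Y$ is semistable, then $Z_A(s)=e(A)s^{-1}+k(A)s^{-2}+O(s^{-3})$ as $s\to\infty$, where
\begin{equation}\label{eq:k}
\begin{aligned}
e(A)&=\sum_i\chi(E_i^\circ\cap\pi^{-1}A),\\
k(A)&=\sum_{i<j}\chi(E_{ij}^\circ\cap\pi^{-1}A)-\sum_ia_i\,\chi(E_i^\circ\cap\pi^{-1}A).
\end{aligned}
\end{equation}

Subdividing cones shows that $Z_A$ can be computed on any toroidal modification, the product being replaced by $\int_\sigma e^{-a-ms}$ over the cone $\sigma$ of the stratum.
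Suppose the central fiber is reduced and the \emph{cell} $\sigma\cap\{m=1\}$ is bounded.
If $\chi$ is the Euler number of the part of the stratum over $A$, the stratum contributes to $k(A)$ the amount
\begin{equation}\label{eq:cells}
-a\chi\ \text{ for a vertex},\qquad \ell\chi\ \text{ for an edge of lattice length }\ell,\qquad 0\ \text{ otherwise}.
\end{equation}
Hence a base change of degree $d$ multiplies $k$ by $d$.
For arbitrary $\X$, we define $k(A)$ as $1/d$ times its value on a semistable reduction of degree $d$.
We shall make finite base changes without mention, keeping the normalization $\val t=1$.
The following properties are immediate.
\begin{itemize}
\item[(P1)] The function $k(x)=k(\{x\})$ is constructible, depends only on the \'etale germ at $x$, and $k(A)=\int_Ak\,d\chi$.
\item[(P2)] If a proper modification is an isomorphism over $t\neq0$, then $A$ and its preimage have the same $k$.
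\item[(P3)] Replacing $\Omega$ by $t^b\Omega$ replaces $k$ by $k-be$.
\end{itemize}
By \cite{AC}, $e(x)$ is the Euler number of the Milnor fiber at $x$.

\subsection{The BCOV exponent as an Euler integral}

\begin{proposition}\label{prop:kappa}
If $f$ has a minimal model $\X$ over $\varDelta$, then $12\kappa_f=\int_{X_0}k\,d\chi$.
\end{proposition}

\begin{proof}
Both sides scale in the same way under base change, so we may assume that $\X$ has a semistable resolution $\Y$.
Then $K_\Y\sim\sum a_iE_i$ with $\min a_i=0$.
Since the monodromy is unipotent, the formula for threefolds in \cite[Sect.\,7]{EFM} reads
\begin{equation}\label{eq:EFM}
12\kappa_f=2\{\chi(Y_0)-\chi(Y_t)\}-12\sum_i\chi(\mathcal O_{E_i})-\sum_ia_i\int_{E_i}c_3(\Y).
\end{equation}
Set $\chi_r=\sum_{|I|=r}\chi(E_I)$, $a_I=\sum_{i\in I}a_i$ and $\gamma_{ij}=\int_{E_{ij}}c_2(E_i)$.
From $\sum E_j\sim0$, adjunction and Riemann-Roch,
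\begin{gather*}
\int_{E_i}c_3(\Y)=\chi(E_i)-\sum_{j\neq i}\gamma_{ij},\qquad
24\chi(\mathcal O_{E_i})=\sum_{j\neq i}(1+a_i-a_j)\gamma_{ij},\\
\gamma_{ij}+\gamma_{ji}=2\chi(E_{ij})-\sum_{l\neq i,j}\{\chi(E_{ijl})+E_l\cdot E_{ijl}\}.
\end{gather*}
For $|I|=3$ we have $\sum_lE_l\cdot E_I=0$ and $(\sum_{l\in I}E_l+\sum_la_lE_l)\cdot E_I=-\chi(E_I)$.
Thus the last two terms of \eqref{eq:EFM} add up to
$$
-\sum_ia_i\chi(E_i)+\sum_{i<j}\frac{a_i+a_j-1}2(\gamma_{ij}+\gamma_{ji})
=\sum_I(-1)^{|I|}a_I\chi(E_I)-\chi_2+\chi_3 .
$$
The sum over $I$ equals $-\sum a_i\chi(E_i^\circ)$.
The result follows from \eqref{eq:k}, because $\chi(Y_0)-\chi(Y_t)=\chi_2-2\chi_3+3\chi_4$ and $\sum_{i<j}\chi(E_{ij}^\circ)=\chi_2-3\chi_3+6\chi_4$.
\end{proof}

\subsection{Smoothings of surfaces}

\begin{lemma}\label{lem:surface}
For a smoothing of a normal Gorenstein log canonical surface germ $(S_0,x)$, one has $k(x)=0$.
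\end{lemma}

\begin{proof}
For a Du Val point, use a simultaneous resolution after base change, together with (P1) and (P2).
In general, the relative minimal model program applied to a semistable reduction gives a crepant ${\bf Q}$-factorial dlt modification with reduced central fiber.
It is a Gorenstein terminal threefold, so the components of the fiber are Cartier \cite[Lemma 5.1]{Ka}.
Hence it is semistable along the double curves, and the other singularities of the fiber are Du Val.
By \eqref{eq:k}, $k(x)$ is the sum of the Euler numbers of the open double curves.
By adjunction each of them is an elliptic curve or ${\bf C}^*$.
\end{proof}

\begin{corollary}\label{cor:finite}
If $X_0$ is a Gorenstein canonical threefold, then $k$ has finite support.
\end{corollary}

\begin{proof}
A general hyperplane is transversal to all strata of a semistable resolution.
So at its points, $k$ equals the local exponent of the hyperplane section, which is zero by Lemma~\ref{lem:surface}.
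Since $k$ is constructible, the claim follows.
\end{proof}

\subsection{Annuli}
For a quasi-unipotent operator $T$ with eigenvalues $e^{2\pi i\alpha}$, $0\leq\alpha<1$, we set
$$
B(T):=\sum6\alpha(1-\alpha).
$$
If the characteristic polynomial is $u^m-1$, then $B(T)=m-1/m$.

Let $\X$ have relative dimension three.
Let $g$ be a function near $x\in X_0$ whose zero locus over $t\neq0$ is smooth over the base, possibly empty.
For rational $\rho<\rho'$, take a modification on which $g/t^\rho$ and $g/t^{\rho'}$ are morphisms to ${\bf P}^1$.
Let $A(\rho,\rho')$ be the set of points over $x$ where they take the values $0$ and $\infty$, respectively.
Suppose that, over the region $|t|^{\rho'}\ll|g|\ll|t|^\rho$, the map $(g,t)$ is a Milnor fibration whose fiber $F$ is that of a smoothing of a normal surface germ.
Then $b_1(F)=0$ by \cite{GrS}.
Let $T$ be the monodromy on $H_2(F)$ as $g$ turns once around $0$ with $t$ fixed.

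\begin{lemma}\label{lem:annulus}
There is a finite set of rational numbers, called the breakpoints of $g$, such that if the interval $(\rho,\rho')$ contains none of them, then
$$
k(A(\rho,\rho'))=(\rho'-\rho)\{\chi(F)-B(T)\}.
$$
\end{lemma}

\begin{proof}
Take a semistable model on which the divisor of $tg$ has simple normal crossings.
The breakpoints are the values of $\val g$ on the components of the central fiber.
Rescaling, we may assume that they and $\rho,\rho'$ are integers.
Cut the cells along $\val g=\rho$ and $\val g=\rho'$.
By \eqref{eq:cells}, only the one-dimensional cells $\sigma$ crossing the region contribute.
If $\val g$ has slope $m_\sigma>0$ on $\sigma$, we get $k=(\rho'-\rho)\sum_\sigma\chi_\sigma/m_\sigma$.

Now restrict to the arc $t=\tau^q$, $g=z\tau^p$, where $z$ is general, $q$ is sufficiently divisible, $(p,q)=1$ and $\rho<p/q<\rho'$.
The normalization is toroidal.
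Its central fiber has, for each $\sigma$, an open stratum of multiplicity $m_\sigma$ isomorphic to the stratum of $\sigma$.
The monodromy along the arc is $T^p$ times a commuting unipotent operator, so it has the same characteristic polynomial as $T$.
By A'Campo's formula \cite{AC},
$$
(1-u)\det(1-uT)=\prod_\sigma(1-u^{m_\sigma})^{\chi_\sigma}.
$$
Hence $\chi(F)-B(T)=\sum_\sigma\chi_\sigma/m_\sigma$.
\end{proof}

\section{Products of reflections}\label{s2}

Let $C=(c_{ij})_{i,j\in J}$ be an indecomposable symmetric generalized Cartan matrix, with root lattice $Q=\bigoplus{\bf Z}\alpha_j$ and Weyl group $W$.
For $P\subset J$, let $W_P$ be the standard parabolic subgroup.

\subsection{Elliptic elements}
Let $W$ be finite of rank $r$, with weight lattice $Q^\vee$.
An element $T\in W$ is \emph{elliptic} if $1$ is not an eigenvalue of $T$. In this case we set
$$
\epsilon(T):=B(T)-r,\qquad \theta_p(T):=\dim_{{\bf F}_p}\bigl(Q/(1-T)Q^\vee\bigr)\otimes{\bf F}_p .
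$$
The number $\epsilon$ is additive over the factors of the characteristic polynomial.
For the cyclotomic polynomial $\Phi_d$, $d\geq2$, M\"obius inversion gives
\begin{equation}\label{eq:eps}
\epsilon(\Phi_d)=-\frac1d\prod_{p|d}(1-p)\ \leq\ \frac{\varphi(d)}d .
\end{equation}
Let $\lambda$ be the least square of a nonzero vector of $Q^\vee$.
It equals $r/(r+1)$, $1$, $4/3$, $3/2$, $2$ in types $A_r$, $D_r$, $E_6$, $E_7$, $E_8$.

\begin{lemma}\label{lem:excess}
If $T$ is elliptic, then $\epsilon\leq\frac12\theta_2+\frac13\theta_3+\frac16\theta_5+\lambda$.
\end{lemma}

\begin{proof}
In type $A_r$, $T$ is an $(r+1)$-cycle and $\epsilon=r/(r+1)$.

In type $D_r$, $T$ has $l\geq2$ negative cycles, of lengths $r_1\geq\dots\geq r_l$.
We have ${\bf Z}^r/(1-T){\bf Z}^r=({\bf Z}/2)^l$, and both inclusions $Q\subset{\bf Z}^r\subset Q^\vee$ have index two. Therefore
\begin{equation}\label{eq:D}
\epsilon=\sum_i\frac1{2r_i}\leq\frac l2,\qquad\theta_2\geq l-2,
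\end{equation}
which gives the claim.

In type $E$, let $o_p$ be the multiplicity of $\Phi_p$.
Then $Q$ has a quotient which is a torsion-free ${\bf Z}[e^{2\pi i/p}]$-module of rank $o_p$.
So $\theta_p\geq o_p$, except that we only get $\theta_3\geq o_3-1$ for $E_6$ and $\theta_2\geq o_2-1$ for $E_7$.
By \eqref{eq:eps},
$$
\epsilon\leq\tfrac12o_2+\tfrac13o_3+\tfrac16o_5+\tfrac16(r-o_2).
$$
This proves the claim, since $o_2\geq1$ when $r=7$.
\end{proof}

\subsection{The inequalities}
Let $W$ again be arbitrary. From now on, $s_1,\dots,s_N$ are reflections which \emph{generate} $W$, and $T=s_1\cdots s_N$.
The next lemma is a variant of Scott's inequality \cite{Sc}.

\begin{lemma}\label{lem:scott}
Let $P\subset J$ be of finite type with components $P_a$, and let $T=\prod T_a$ with $T_a$ elliptic in $W_{P_a}$. Then for every prime $p$,
$$
N\geq2|J|-|P|+\sum_a\theta_p(T_a).
$$
\end{lemma}

\begin{proof}
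Let $W$ act on $L={\rm Hom}(Q,{\bf Z})\oplus Q$ by $s_\delta(y)=y-\langle y,\delta\rangle\delta$, where the pairing with $Q$ is the natural one on the first summand and $C$ on the second.
Let $\delta_i$ be a root of $s_i$. Then $1-T$ is the composite
$$
L\longrightarrow{\bf Z}^N\longrightarrow{\bf Z}^N\longrightarrow Q
$$
of $y\mapsto(\langle y,\delta_i\rangle)_i$, a unitriangular matrix, and $(u_i)\mapsto\sum u_i\delta_i$.
The last map is onto, because its image contains $(1-w)L$ for all $w\in W$, hence every $\alpha_j$.
So the outer maps have rank $|J|$ modulo $p$, and the composite has rank at least $2|J|-N$ by Sylvester's inequality.
On the other hand $(1-T)L=\bigoplus_a(1-T_a)Q_a^\vee$, so this rank is $|P|-\sum_a\theta_p(T_a)$.
\end{proof}

\begin{proposition}\label{prop:KM}
Let $P\subsetneq J$ be of finite type, with $T\in W_P$.
Let $n\in{\bf R}_{>0}^J$ satisfy $(Cn)_i=0$ for all $i\in P$. Then
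$$
N-B(T)\ \geq\ \sum_{j\in J}\frac{(Cn)_j}{n_j}.
$$
\end{proposition}

\begin{proof}
Conjugating in $W_P$ and shrinking $P$, we may assume that $T$ is as in Lemma~\ref{lem:scott}.
Average that lemma over $p=2,3,5$ with weights $\frac12,\frac13,\frac16$ and apply Lemma~\ref{lem:excess}. This gives
$$
N-B(T)\geq2|J\setminus P|-\sum_a\lambda(P_a).
$$
For each $a$, choose $j\notin P$ adjacent to $P_a$, and put $b=(-c_{ij})_{i\in P_a}$.
The Cartan matrix $C_a$ of $P_a$ has an inverse with positive entries, and $C_a(n|_{P_a})\geq n_jb$.
So $n|_{P_a}\geq n_jC_a^{-1}b$, and
$$
\sum_{i\in P_a}(-c_{ji})\frac{n_i}{n_j}\geq{}^tb\,C_a^{-1}b\geq\lambda(P_a).
$$
Since all off-diagonal entries of $C$ are nonpositive, we obtain $\sum_j(Cn)_j/n_j\leq2|J\setminus P|-\sum_a\lambda(P_a)$.
\end{proof}

\begin{corollary}\label{cor:KM}
One has $N\geq B(T)$ if $W$ is finite and $T$ is not elliptic, or if $W$ is affine and $T$ has finite order.
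\end{corollary}

\begin{proof}
In both cases $T$ is conjugate into a proper parabolic subgroup $W_P$.
In the first case let $Cn$ be the characteristic function of $J\setminus P$. In the second let $n$ be the positive null vector.
\end{proof}

\begin{proposition}\label{prop:ell}
Let $W$ be finite and $T$ elliptic, and let $d$ be the largest order of an eigenvalue of $T$. Then $N+N/d\geq B(T)$.
\end{proposition}

\begin{proof}
We must show $\epsilon\leq N-r+N/d$.
By Lemma~\ref{lem:scott}, $N-r\geq\theta_p$ for all $p$. Taking determinants shows that $N-r$ is even.
In type $A_r$, $\epsilon=r/d$.
In type $D_r$, we have $d=2r_1$ and $N/d\geq\frac12+\frac1{2r_1}$, and we conclude by \eqref{eq:D}.
In type $E$ we have $\epsilon\leq4$, so two cases remain.

{\em (Case $N=r+2$)}
Here $o_2\leq3$.
If $d\leq6$, then by \eqref{eq:eps}, $\epsilon\leq o_2/2+(r-o_2)/3\leq2+N/6$.
If $d\geq7$, one factor $\Phi_d$ contributes at most $N/d$. The other factors have total degree at most $4$, so they contribute at most $2$.

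{\em (Case $N=r$)}
All $\theta_p$ vanish, so $\det(1-T)=3,2,1$ for $E_6,E_7,E_8$.
Hence the only factor of prime power index is a single $\Phi_3$ or $\Phi_9$ for $E_6$ and a single $\Phi_2$ for $E_7$, and there is none for $E_8$.
All the other possible factors have $\epsilon<0$, except $\Phi_{30}$, for which $\epsilon=8/30$. This settles $E_8$.
For $E_7$, either $d\leq14$ and $\epsilon\leq1/2$, or the polynomial is $\Phi_2\Phi_{18}$ and $\epsilon=7/18$.
For $E_6$, either $d\leq9$ and $\epsilon\leq2/3$, or the polynomial is $\Phi_3\Phi_{10}$ or $\Phi_3\Phi_{12}$ and $\epsilon\leq1/2$.
In each case $\epsilon\leq r/d$.
\end{proof}

\section{A formula for the local exponent}\label{s3}

\subsection{Set up}
Let $(\X,x)$ be as in Theorem~\ref{thm:local}, and let $h$ be a general linear function vanishing at $x$.
The surface germ $H=\{h=t=0\}$ is normal, Gorenstein and log canonical, and $(h,t)\colon\X\to{\bf C}^2$ is a deformation of $H$.
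Let $F$ be its Milnor fiber, and let $\omega=\Omega/dh$ be the relative $2$-form.
By Bertini's theorem, for small $t\neq0$ the function $h|_{X_t}$ is Morse with distinct critical values.
Let $h_1(t),\dots,h_N(t)$ be its values at the critical points tending to $x$. They are Puiseux series of positive valuation.

For an algebraic Puiseux series $c$ with $\val c>0$ and a rational $\rho\geq0$, consider the disc and the model
$$
D(c,\rho)=\{c';\ \val(c'-c)>\rho\},\qquad
\X(c,\rho)=\{h=c+t^\rho z\}\subset\X\times{\bf A}^1 .
$$
The relative dualizing sheaf of $\X(c,\rho)$ is generated by $\Omega/t^\rho=\omega\wedge dz$.
Let $k(c,\rho)$ be the local exponent at $(x,0)$, so that $k(c,0)=k(x)$.
Let $N(c,\rho)$ be the number of $h_i$ in $D(c,\rho)$.
The Milnor fiber of $\X(c,\rho)$ at $(x,0)$ is obtained from $F$ by attaching $N(c,\rho)$ cells of dimension three.

\begin{lemma}\label{lem:rec}
Let $c\neq h_i$ for all $i$. Assume that $(\rho,\rho')$ contains no $\val(h_i-c)$ and no breakpoint of $h-c$.
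Let $T$ be the monodromy around the corresponding annulus. Then
$$
k(c,\rho)=(\rho'-\rho)\{N(c,\rho)-B(T)\}+\sum_{z\in{\bf C}}k(c+zt^{\rho'},\rho'),
$$
and the sum is finite.
\end{lemma}

\begin{proof}
In the closure of the graph of $(h-c)/t^{\rho'}$, the fiber over $(x,0)\in\X(c,\rho)$ is ${\bf P}^1$.
By Lemma~\ref{lem:annulus}, the point $\infty$ contributes $(\rho'-\rho)\{\chi(F)-B(T)\}$.
By (P3), a point $z\in{\bf C}$ contributes
$$
k(c+zt^{\rho'},\rho')-(\rho'-\rho)\{\chi(F)-N(c+zt^{\rho'},\rho')\}.
$$
The first term vanishes for general $z$, by transversality and Lemma~\ref{lem:surface}.
Integrating over ${\bf P}^1$ with respect to $\chi$ gives the formula.
\end{proof}

\subsection{Discs with at most one critical value}

\begin{lemma}\label{lem:zero}
If $N(c,\rho)=0$, then $k(c,\rho)=0$.
\end{lemma}

\begin{proof}
{\em (Step 1) The claim holds for fixed $c$ and large $\rho$.}
Take a semistable model on which the closure $\overline S$ of the smooth surface $\{h=c\}$ has normal crossings with the central fiber.
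Locally $t=\prod y_i$ and $h-c=\eta\prod y_i^{b_i}$, where $\eta$ is an equation of $\overline S$ or a unit.
For $\rho>\max b_i$, the equations $\eta=z\prod y_i^{\rho-b_i}$ define a semistable resolution of $\X(c,\rho)$ with central fiber $\overline S_0\times{\bf A}^1$.
So $k(c,\rho)$ is the local exponent of the family of surfaces $\{h=c\}$, which is zero by Lemma~\ref{lem:surface}.

{\em (Step 2) There is a finite set $\Sigma$ such that the claim holds for all discs disjoint from $\Sigma$.}
By \cite[Theorem 2.1]{AK}, applied to a compactification, $(h,t)$ becomes a toroidal morphism $\Y\to\mathcal B$ after modifications of source and target.
The surface $\mathcal B$ is the blow-up of an ideal generated by finitely many polynomials in $h$.
Let $\Sigma$ contain their roots, the horizontal boundary of $\mathcal B$, and the values of $h$ over which $\Y\to\X$ is not fiberwise birational.

If $D(c,\rho)$ avoids $\Sigma$, each of the polynomials becomes a power of $t$ times a unit near the origin of the $(z,t)$-plane.
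So this germ of a plane maps to $\mathcal B$, and the boundary pulls back into $\{t=0\}$.
The normalized pull-back of $\Y$ is therefore a toroidal modification of $\X(c,\rho)$ whose strata are smooth over the $z$-line.
Its slice $z=0$ has the same cones, the same strata over $(x,0)$ and, by adjunction, the same numbers $a_i$.
Lemma~\ref{lem:surface} again gives $k(c,\rho)=0$.

{\em (Step 3)}
Inside a disc without critical values, all the monodromies $T$ are trivial.
Finitely many applications of Lemma~\ref{lem:rec} thus write $k(c,\rho)$ as a sum of terms covered by Steps 1 and 2.
\end{proof}

For large $\rho$, let $\mu_i(\rho)$ be the valuation of the period of $\omega$ over the vanishing cycle of $h_i$, along the arc $h=h_i+t^\rho$.

\begin{lemma}\label{lem:one}
For large $\rho$, one has $k(h_i,\rho)=\mu_i(\rho)$.
\end{lemma}

\begin{proof}
We isolate a local term and evaluate it on an example, a device also used in \cite[Sect.\,3.3]{Y2}.
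Choose coordinates on the generic fiber at the critical point which diagonalize the Hessian, and rescale them by a large power of $t$.
This gives a model which is smooth at the limit $p$ of the critical point and has \'etale coordinates $(t,w_1,w_2,w_3)$ there with
$$
h-h_i=t^bq,\qquad q=w_1^2+w_2^2+w_3^2,\qquad \Omega=(\text{unit})\,t^a\,dw .
$$
Away from $p$ we resolve as in Step 1 of the last proof.
By that step, the parts of $k(h_i,\rho)$ and of the local exponent of the surface $\{h=h_i+t^\rho\}$ which do not lie over $p$ are equal.

Put $n=\rho-b$.
At $p$ the surface is $q=t^n$ with the form $t^{a-b}dw/dq$, which contributes $-2(a-b)$ by Lemma~\ref{lem:surface} and (P3).
Its total exponent is zero, so the common part equals $2(a-b)$.

The threefold at $p$ is $q=t^nz$ with the form $t^{a-b}\,dw/t^n$.
It contributes $k_n-(a-b)$, where $k_n$ is the exponent for the form $dw/t^n$.
Apply Lemmas~\ref{lem:rec} and \ref{lem:zero} to the function $q$ on the constant family ${\bf C}^3$, for which their proofs are unchanged.
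We get $0=n(1-\frac32)+k_n$.
Therefore $k(h_i,\rho)=a-b+n/2$. This is $\mu_i(\rho)$, since the period of $dw/dq$ is a nonzero multiple of $\sqrt q$.
\end{proof}

\subsection{The tree of clusters}
If $N=0$, then $k(x)=0$. Assume $N>0$ and fix a large $\rho_\infty$.
Take a segment $[0,\rho_\infty]$ for each $i$, and glue the $i$-th and $j$-th segments along $[0,\val(h_i-h_j)]$.
The result is a metric tree rooted at $\rho=0$, whose edges we may subdivide.
For an edge $e$, let $\ell_e$ be its length, $N_e$ the number of critical values beyond it, and $T_e$ the monodromy around them.
Put $\mu_i=\mu_i(\rho_\infty)$.
Lemmas~\ref{lem:rec}--\ref{lem:one} give the following.

\begin{theorem}\label{thm:formula}
One has
$$
k(x)=\sum_{i=1}^N\mu_i+\sum_e\ell_e\{N_e-B(T_e)\}.
$$
\end{theorem}

For instance, for a node with smooth total space the two critical values separate at $\rho=1/2$, and the formula gives $k=2$, in agreement with the value $\kappa_f=1/6$ of \cite{FLY}.

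\section{Nonnegativity of the local exponent}\label{s4}

\subsection{The components of an edge}
Let $\Lambda=H_2(F,{\bf Z})/{\rm torsion}$, and let $\overline\Lambda$ be its quotient by the radical of the intersection form.
The radical comes from the link of $H$ and is fixed by all monodromies.
By \cite{St}, the rank of the radical plus the positive index is $2p_g(H)$.
So $\overline\Lambda$ is negative definite if $H$ is Du Val or simple elliptic.
If $H$ is a cusp, the radical is ${\bf Z}\gamma$ for some $\gamma\neq0$, and $\overline\Lambda$ has positive index one.

For an edge $e$, the operator $T_e$ is the product of the reflections in $N_e$ vanishing cycles, each of square $-2$.
Join two of these cycles if they are not orthogonal.
By a \emph{component} of $e$ we mean a connected component of this graph, and we denote it by its span $R\subset\Lambda$.
Let $N_R$ be the number of its cycles, $T_R$ the product of their reflections, and $W_R$ the group they generate on $\overline\Lambda$. Then
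\begin{equation}\label{eq:split}
N_e-B(T_e)=\sum_R\{N_R-B(T_R)\}.
\end{equation}
If $e'$ lies beyond $e$, every component of $e'$ is contained in a component of $e$.

We use the standard theory of discrete reflection groups on spheres, Euclidean spaces and hyperbolic spaces \cite{Vi}.
For such a group generated by finitely many reflections in $(-2)$-vectors, the walls of a chamber have roots $\alpha_j$ with $\alpha_i\cdot\alpha_j\geq0$ for $i\neq j$.
The group is the Weyl group of the matrix $C=(-\alpha_i\cdot\alpha_j)$.
The stabilizer of a point of the closed chamber is a finite standard parabolic subgroup.

Call $R$ \emph{small} if it is negative definite and $T_R$ is elliptic.

\begin{lemma}\label{lem:notsmall}
If the image of $R$ in $\overline\Lambda$ is negative definite and $R$ is not small, then $N_R\geq B(T_R)$.
\end{lemma}

\begin{proof}
The group $W_R$ is finite. By Corollary~\ref{cor:KM} we may assume that $T_R$ is elliptic, so that $R$ has a nonzero radical.
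Let $R_1$ be a quotient lattice of $R$ whose radical ${\bf Z}\gamma_1$ has rank one.
The reflections act on the Euclidean space of real linear forms on $R_1$ taking the value $1$ on $\gamma_1$.
They have no common fixed point, since the vanishing cycles span $R_1$.
So they generate an irreducible affine Weyl group.
Their product has a fixed point because its linear part is elliptic, and Corollary~\ref{cor:KM} applies.
\end{proof}

\subsection{Small components and periods}
For small $R$, let $d_R$ be the largest order of an eigenvalue of $T_R$.

\begin{lemma}\label{lem:period}
One has $\sum_i\mu_i\geq\sum_e\ell_e\sum_{R\ {\rm small}}N_R/d_R$.
\end{lemma}

\begin{proof}
Let $R$ be a negative definite component of an edge $e$ starting at $(c,\rho_0)$, and use the coordinates $z=(h-c)/t^{\rho_0}$ and $t$ on a small bidisc.
The finite root system of $R$ is preserved by the monodromy over the bidisc, after a base change.
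So the elementary symmetric functions $\sigma_j$ of the periods $\int_\delta\omega$, with $\delta$ running over these roots, are holomorphic on $t\neq0$.
For fixed $z\neq0$ and $t\to0$, the limit surface is log canonical.
Hence $\omega$ is a logarithmic form on a semistable model, and its periods are $O(|\log|t||^2)$.
It follows that $\sigma_j\in{\bf C}\{z,t\}$.

Let $m_R(\rho)$ be the least valuation of these periods along a general arc $h=c+ut^\rho$.
It equals $\min_j\val(\sigma_j)/j$ along that arc.
Thus $m_R$ is a nonnegative, nondecreasing, piecewise linear function on $e$.
Where it has slope $s$, the leading coefficient of the periods is a nonzero linear form on $R$, proportional to $u^s$.
This form is an eigenvector of $T_R$ with eigenvalue $e^{\pm2\pi is}$.
If $R$ is small, it follows that $s\geq1/d_R$.

Follow the path from the root to the $i$-th end, and on each edge take the component containing the $i$-th cycle.
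This component is negative definite on a final part of the path.
There it can only shrink at a vertex, so $m_R$ can only jump upwards.
The final value of $m_R$ is $\mu_i$.
Hence $\mu_i$ is at least the sum of $\ell_e/d_R$ over the edges where this component is small.
Summing over $i$ proves the lemma.
\end{proof}

\subsection{The case of a cusp}
Let $H$ be a cusp.
We use the following description of the monodromy of a one-parameter smoothing of $H$, from \cite{FM} and \cite[Sect.\,3]{EnF}.
It has finite order on $\overline\Lambda$, and the logarithm of its unipotent part on $\Lambda$ is
$$
y\longmapsto(\nu\cdot y)\gamma,\qquad\text{where }\nu\in\overline\Lambda_{\bf Q},\quad\nu^2>0 .
$$

For a rational point $(c,\rho)$ of the tree, let $\nu(\rho)$ be the vector of the general arc $h=c+ut^\rho$, normalized by $\val t=1$.
Over the region of an edge $e$ the two local monodromies commute, so $\nu$ is affine on $e$.
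Its derivative $\nu_e'$ is the vector attached to the logarithm of the unipotent part of $T_e$, and $T_e$ fixes $\nu(\rho)$ along $e$.
At the root $\nu=0$, because there the limit surface has only Du Val singularities.
At all other points $\nu$ lies in one component of the positive cone.

Let $W_e=\prod_RW_R$.
Subdividing, we may assume that $\nu$ stays in one closed chamber of $W_e$ along $e$.
Let $\alpha_j$, $j\in J_e$, be the simple roots of this chamber, $C$ their Cartan matrix, and $\xi_j=\nu\cdot\alpha_j\geq0$.
Call a component of $e$ \emph{active} if it is not orthogonal to $\nu$ on the whole of $e$.

\begin{lemma}\label{lem:potential}
One can choose numbers $n_j\geq0$, $j\in J_e$, for all edges $e$, such that:
\begin{itemize}
\item[(1)] $\nu'_e=\sum_jn_j\alpha_j$, and $n_j>0$ if $\alpha_j$ belongs to an active component.
\item[(2)] The functions $\Pi_e=\sum_{n_j>0}\xi_j/n_j$ satisfy $\Pi_e(v)\leq\sum_{e'}\Pi_{e'}(v)$, where $v$ is the far end of $e$ and $e'$ runs over the edges leaving $v$.
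\end{itemize}
\end{lemma}

\begin{proof}
We argue by induction, starting from the ends of the tree.
On a last edge, $T_e$ is a reflection fixing $\nu$, so $\nu'_e=0$ and we take $n=0$.
Otherwise put $P=\{j;\ \xi_j(v)=0\}$, which is of finite type.
Denote by $\alpha'_l$ and $n'_l$ the simple roots and the numbers of all the edges $e'$ together.

{\em (Step 1)}
We have $T_e=\prod T_{e'}$. Each $T_{e'}$ fixes $\nu(v)$, so it acts on $\overline\Lambda$ as an element of $W_P$.
If $y\in\Lambda$ is orthogonal to all $\alpha_j$ with $j\in P$, then $T_{e'}y=y+(\nu'_{e'}\cdot y)\gamma$, and likewise for $e$.
Hence $\nu'_e-\sum_{e'}\nu'_{e'}$ lies in the span of the $\alpha_j$, $j\in P$.

Write $\alpha'_l=\sum_ju_{lj}\alpha_j$ as a root of $W_e$.
If $\nu(v)\cdot\alpha'_l>0$, this root is positive. If $\nu(v)\cdot\alpha'_l=0$, it is supported on $P$.
In both cases $u_{lj}\in{\bf Z}_{\geq0}$ for $j\notin P$.
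We therefore obtain an expression $\nu'_e=\sum_jn_j\alpha_j$ with
\begin{equation}\label{eq:n}
n_j=\sum_lu_{lj}n'_l\qquad(j\notin P).
\end{equation}

{\em (Step 2)}
Let $j\notin P$. Since the $W_{e'}$ generate $W_e$, there is $l=l(j)$ with $u_{lj}\geq1$.
Then $\nu(v)\cdot\alpha'_l>0$, so $\alpha'_l$ belongs to an active component. By \eqref{eq:n}, $n_j\geq n'_{l(j)}>0$.

For $j\in P$, the function $\xi_j$ is nonnegative on $e$ and vanishes at $v$. So $(Cn)_j=-d\xi_j/d\rho\geq0$.
The Cartan matrix of a component of $P$ has an inverse with positive entries.
Hence $n\geq0$ on that component, and $n>0$ on it unless it is a whole component of $J_e$ on which all the $\xi_j$ vanish identically.
This proves (1).

{\em (Step 3)}
At $v$ we have
$$
\sum_{e'}\Pi_{e'}=\sum_{j\notin P}\xi_j\sum_{n'_l>0}\frac{u_{lj}}{n'_l}
\geq\sum_{j\notin P}\frac{\xi_j}{n'_{l(j)}}\geq\sum_{j\notin P}\frac{\xi_j}{n_j}=\Pi_e,
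$$
which is (2).
\end{proof}

\begin{proposition}\label{prop:cusp}
One has $\sum_e\ell_e\sum_{R\ {\rm active}}\{N_R-B(T_R)\}\geq0$.
\end{proposition}

\begin{proof}
Let $R$ be active, and let $P$ be the set of its simple roots with $\xi_j\equiv0$ on $e$.
This is a proper subset of finite type, and $T_R\in W_P$ because $T_e$ fixes $\nu$.
Since $(Cn)_j=-d\xi_j/d\rho$, Proposition~\ref{prop:KM} applies with the vector $n$ of Lemma~\ref{lem:potential}.
Summing over $R$, we get
$$
\sum_{R\ {\rm active}}\{N_R-B(T_R)\}\geq-\frac{d\Pi_e}{d\rho}.
$$
Integrate over the tree.
By Lemma~\ref{lem:potential} (2), the integral of the right hand side is at least the value of $\Pi$ at the root, which is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
Substitute \eqref{eq:split} into Theorem~\ref{thm:formula}.
Active components occur only for cusps, and their total contribution is nonnegative by Proposition~\ref{prop:cusp}.
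They are not small, since $T_R$ fixes $\nu$.
Every other component has negative definite image in $\overline\Lambda$.
If it is not small, it contributes nonnegatively by Lemma~\ref{lem:notsmall}.
So by Lemma~\ref{lem:period} and Proposition~\ref{prop:ell},
$$
k(x)\geq\sum_e\ell_e\sum_{R\ {\rm small}}\Bigl\{N_R+\frac{N_R}{d_R}-B(T_R)\Bigr\}\geq0 .
$$
This proves the theorem. \qed

\section{Degenerations of Calabi-Yau threefolds}\label{s5}

\subsection{The double locus}
Let $\X$ be a minimal model, and let $y\in X_0$ lie on exactly $r\geq2$ components.
Near $y$, take successive index one covers making these components Cartier.
The resulting abelian cover $\widetilde\X\to\X$ is \'etale over $t\neq0$ and at the generic points of all strata, so it is again dlt.
On it $t=u_1\cdots u_r$, and the complete intersection $\{u_1=\dots=u_r=0\}$ is normal, Gorenstein and klt.
The covering group acts faithfully on it and preserves the residue of $\Omega\wedge dt/t$.

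If $r\geq3$, this intersection is a smooth curve or a point.
Then $\widetilde\X$ is smooth, and the group acts trivially on the intersection, so it is trivial.
Thus $\X$ is semistable at $y$, and $k(y)=0$.

If $r=2$, the group is cyclic of some order $m$, and $t=uv$.
The map $(u,v)\colon\widetilde\X\to{\bf C}^2$ is a deformation of a smooth or Du Val germ $\widetilde D$.
The double surface $D$ is the quotient of $\widetilde D$, and it has the form ${\bf C}^2/G_y$ with $G_y\subset{\rm SL}_2({\bf C})$.
If $G_y$ is trivial, then $\X$ is semistable at $y$ and $k(y)=1$.

\begin{lemma}\label{lem:double}
If $r=2$ and {\rm (L)} holds at $y$, then $k(y)\geq1/|G_y|$.
\end{lemma}

\begin{proof}
By adjunction, $D$ has a Cartier divisor through $y$ with which it forms a log canonical pair.
So its fundamental cycle is reduced, and $G_y$ is cyclic, say of order $mn$.
Then $\widetilde D=\{w_1w_2=w_3^n\}$, and the covering group scales $w_1$ and $w_2$ by opposite characters.
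By equivariant versality, $\widetilde\X$ is given by
$$
w_1w_2=w_3^n+\sum_{j\leq n-2}g_j(u,v)w_3^j
$$
with invariant functions $g_j$.

Put $g=u^m$, so that $0<\val g<m$ over $y$.
Cut this interval at the breakpoints of $g$ and at the valuations of its critical values.
On each open piece, the monodromy $T$ is induced by a permutation of the $n$ roots of the polynomial above, since the scalings of $(w_1,w_2)$ act trivially on homology.
If the permutation has cycles of lengths $l_i$, then $\chi(F)-B(T)=\sum1/l_i\geq1/n$.
By Lemma~\ref{lem:annulus}, the open pieces contribute at least $m/n$ in total.

Over a cutting point $\val g=\rho$, we have the chart $u=zt^{\rho/m}$, $z\in{\bf C}^*$.
Its central fiber is $\widetilde D\times{\bf C}^*$, the covering group acts freely on it, and $\Omega$ generates its dualizing sheaf.
By Corollary~\ref{cor:finite} and Theorem~\ref{thm:local}, its contribution is nonnegative.
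Hence $k(y)\geq m/n\geq1/mn$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The base change multiplies $\kappa_f$ by $d$, so we may assume $d=1$.
Outside its double locus, $X_0$ is Gorenstein and canonical.
There $k$ is nonnegative with finite support, by Theorem~\ref{thm:local} and Corollary~\ref{cor:finite}.
By Proposition~\ref{prop:kappa} and Lemma~\ref{lem:double},
$$
12\kappa_f\geq\sum_D\Bigl\{\chi(D^\circ\setminus{\rm Sing}\,D)+\sum_{y\in{\rm Sing}\,D}\frac1{|G_y|}\Bigr\}=\sum_De_{\rm orb}(D^\circ).
$$
The surface $D$ and the sum $\Gamma$ of its triple curves form a dlt pair with $K_D+\Gamma\sim0$.
For a projective log canonical surface pair with reduced boundary, quotient singularities and $K_D+\Gamma$ nef, the orbifold Bogomolov-Miyaoka-Yau inequality \cite[Theorem 9.2]{KM} states that $3e_{\rm orb}(D\setminus\Gamma)\geq(K_D+\Gamma)^2$.
Thus $e_{\rm orb}(D^\circ)\geq0$. \qed

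\subsection{Proof of Corollary~\ref{cor:main}}
The pair $(\X',X'_0)$ is log canonical, and the hypotheses are preserved by base change.
The minimal model program over $\X'$, started from a semistable reduction, produces a minimal model $\X$ which is crepant over $\X'$.
A divisor $\mathcal H$ as in (L) pulls back, so (L) holds over every point where it holds on $\X'$.

Over a toroidal point, $\X\to\X'$ extracts only toric divisors, and a relatively ample divisor is \'etale locally linearly equivalent to a toric one.
So $\X$ is toroidal there.
A point on at most two components then lies on an orbit of positive dimension, and a coordinate along the orbit gives $\mathcal H$.
Theorem~\ref{thm:main} now applies.

Finally, the central fiber of a toric degeneration is Gorenstein and semi-log canonical, with numerically trivial dualizing sheaf, so $K_{\X'}\sim0$.
The family is toroidal at the zero-dimensional strata by definition.
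At any other point the central fiber is locally the product of a line and a surface \cite[Sect.\,4]{GS}.
The coordinate of the line gives (L), by inversion of adjunction. \qed

\subsection{A negative local exponent}
Condition (L) cannot be dropped from Theorem~\ref{thm:local}.

\begin{example}\label{ex}
Let $\X=\{x^2+y^5+z^2w^3=t\}$.
The central fiber is canonical, since $\frac12+\frac15+\frac13>1$.
Put $t=\tau^{10}$ and blow up the origin with weights $(5,2,2,2,1)$ for $(x,y,z,w,\tau)$.

The open part of the exceptional divisor is $\{x^2+y^5+z^2w^3=1\}$.
It has Euler number $-3$, and $\Omega$ has valuation $1/10$ along it, so it contributes $3/10$.
The double surface is ${\bf P}^2$, with index two along the quintic $y^5+z^2w^3=0$.
The complement of the quintic has Euler number $1$ and contributes $1/10$.
The smooth part of the quintic is ${\bf C}^*$ and contributes nothing.

Over each of the two singular points of the quintic lies an annulus of length $1/5$, with fiber of type $A_4$ and $E_8$, respectively.
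Its monodromy is $x\mapsto-x$, which acts as $-1$, composed with the $(-5)$-th power of a Coxeter element.
The characteristic polynomials are $\Phi_2^4$ and $\Phi_3^4$, so $\chi(F)-B(T)$ equals $-1$ and $-5/3$.
By Lemma~\ref{lem:annulus},
$$
k(0)=\frac3{10}+\frac1{10}-\frac15\Bigl(1+\frac53\Bigr)=-\frac2{15}.
$$
\end{example}

This does not contradict Conjecture A of \cite{EFM}.
The singularity is not isolated, and in a compact family other points of its two singular curves also contribute to $\kappa_f$.

\begin{thebibliography}{BCOV}
\bibitem[AK]{AK} D. Abramovich, K. Karu, \emph{Weak semistable reduction in characteristic $0$}, Invent. Math. 139 (2000).
\bibitem[AC]{AC} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975).
\bibitem[BCOV]{BCOV} M. Bershadsky, S. Cecotti, H. Ooguri, C. Vafa, \emph{Kodaira-Spencer theory of gravity and exact results for quantum string amplitudes}, Comm. Math. Phys. 165 (1994).
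\bibitem[DL]{DL} J. Denef, F. Loeser, \emph{Caract\'eristiques d'Euler-Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. 5 (1992).
\bibitem[DZ]{DZ} B. Dubrovin, Y. Zhang, \emph{Bihamiltonian hierarchies in 2D topological field theory at one-loop approximation}, Comm. Math. Phys. 198 (1998).
\bibitem[EnF]{EnF} P. Engel, R. Friedman, \emph{Smoothings and rational double point adjacencies for cusp singularities}, J. Differential Geom. 118 (2021).
\bibitem[EF]{EF} D. Eriksson, G. Freixas i Montplet, \emph{Spectrum of singularities, analytic torsion and Calabi-Yau degenerations}, arXiv:2609.12849.
\bibitem[EFM]{EFM} D. Eriksson, G. Freixas i Montplet, C. Mourougane, \emph{BCOV invariants of Calabi-Yau manifolds and degenerations of Hodge structures}, Duke Math. J. 170 (2021), arXiv:1809.05452.
\bibitem[FLY]{FLY} H. Fang, Z. Lu, K.-I. Yoshikawa, \emph{Analytic torsion for Calabi-Yau threefolds}, J. Differential Geom. 80 (2008).
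\bibitem[FM]{FM} R. Friedman, R. Miranda, \emph{Smoothing cusp singularities of small length}, Math. Ann. 263 (1983).
\bibitem[FZ]{FZ} L. Fu, Y. Zhang, \emph{Motivic integration and birational invariance of BCOV invariants}, Selecta Math. 29 (2023).
\bibitem[Fu]{Fu} O. Fujino, \emph{Semi-stable minimal model program for varieties with trivial canonical divisor}, Proc. Japan Acad. Ser. A 87 (2011).
\bibitem[GrS]{GrS} G.-M. Greuel, J. Steenbrink, \emph{On the topology of smoothable singularities}, Proc. Sympos. Pure Math. 40, Part 1 (1983).
\bibitem[GS]{GS} M. Gross, B. Siebert, \emph{Mirror symmetry via logarithmic degeneration data I}, J. Differential Geom. 72 (2006).
\bibitem[He]{He} C. Hertling, \emph{Variance of the spectral numbers}, arXiv:math/0007187.
\bibitem[Ka]{Ka} Y. Kawamata, \emph{Crepant blowing-up of $3$-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. 127 (1988).
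\bibitem[KM]{KM} S. Keel, J. McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. 140 (1999), no. 669.
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press (2013).
\bibitem[Sc]{Sc} L. Scott, \emph{Matrices and cohomology}, Ann. of Math. 105 (1977).
\bibitem[St]{St} J. Steenbrink, \emph{Mixed Hodge structures associated with isolated singularities}, Proc. Sympos. Pure Math. 40, Part 2 (1983).
\bibitem[Vi]{Vi} E. B. Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR Izv. 5 (1971).
\bibitem[Y1]{Y1} K.-I. Yoshikawa, \emph{Degenerations of Calabi-Yau threefolds and BCOV invariants}, Internat. J. Math. 26 (2015).
\bibitem[Y2]{Y2} K.-I. Yoshikawa, \emph{Analytic torsion for Borcea-Voisin threefolds}, in: Geometry, Analysis and Probability, Progr. Math. 310 (2017).
\end{thebibliography}

\end{document}
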